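\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PLS}{\mathsf{PLS}}
\DeclareMathOperator{\lspan}{span}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Computing Proper Equilibria of Colonel Blotto Games\\ and Other Polytope Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a proper equilibrium of a zero-sum Colonel Blotto game can be computed in polynomial time, and that the general-sum problem is $\PPAD$-complete. More generally, we characterize the implicitly given strategy sets for which proper equilibria of zero-sum games are tractable.
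\end{abstract}

\section{Introduction}

Non-cooperative game theory asks how players should act when each of them pursues a separate goal. A Nash equilibrium is the standard answer, but it may prescribe dominated strategies and may ignore gains offered by a mistake of the opponent. The \emph{proper equilibrium} of Myerson~\cite{Myerson} addresses both defects. It requires the equilibrium to survive small trembles in which a costlier mistake is far less likely than a cheaper one.

In many games a pure strategy is a combinatorial object: an allocation, a path, a ranking or a set of guarded targets. Such an object is described by a $0/1$-vector, and the payoffs are bilinear in the vectors of the two players. These games are called \emph{polytope games}. The classical example is the \emph{Colonel Blotto game}, in which two players simultaneously divide their troops among several battlefields and the payoff is a sum over the battlefields.

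The number of pure strategies in a polytope game is typically exponential. For a Nash equilibrium this does no harm, as long as one can find a best response. Properness, however, depends on the ranking of all pure strategies, including the bad ones. In this paper, we study when a proper equilibrium can nevertheless be computed efficiently.

\subsection{Our Result}

The answer is given by one optimization problem, the \emph{non-zero problem}: find the best pure strategy outside a given hyperplane. We prove that proper equilibria of zero-sum games can be computed in polynomial time if and only if the non-zero problem can be solved in polynomial time. Here we allow explicitly listed strategies to be added to a strategy set. Under the same condition, finding a proper equilibrium of a general two-player game is in $\PPAD$, and finding a pure proper equilibrium of a potential game is in $\PLS$.

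The condition holds for every strategy set described by a dynamic program. This covers Colonel Blotto games, paths in acyclic networks and game trees. It also holds for bases of a matroid and for perfect matchings in a bipartite graph.

\subsection{History of the Question}

The proper equilibria of a matrix game are the strategies selected by the procedure of Dresher, see~\cite{vanDamme}. They form the nucleolus of the matrix game in the sense of Potters and Tijs~\cite{PT}. Miltersen and S{\o}rensen gave polynomial time algorithms for explicit matrix games~\cite{MS06} and for zero-sum game trees with perfect recall~\cite{MS08}. S{\o}rensen~\cite{Sorensen} placed the problem for explicit bimatrix games in $\PPAD$.

General-sum game trees were settled in 2026 by Zhang, Anagnostides, Fragkia, Balcan and Sandholm~\cite{ZAFBS}, which is the closest earlier work. They showed that the two-player problem for game trees is in $\PPAD$. They also showed that the problem is $\mathsf{NP}$-hard for polytope games in general, so that the ability to find best responses is not enough.

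These results leave open where the border between the easy and the hard strategy sets lies. We are not aware of an earlier efficient algorithm even for zero-sum Colonel Blotto games, although their minimax strategies can be found in polynomial time~\cite{ADHLMS}. We determine the border for zero-sum games, and we extend the two-player result of~\cite{ZAFBS} to all strategy sets on its easy side.

\subsection{Our Approach}

We use the idea by which Pashkovich~\cite{Pashkovich} computed the nucleolus of weighted voting games. In a lexicographic problem with exponentially many linear functions, it is enough to fix one new linearly independent function at a time. Moreover, a dynamic program can enforce linear independence by working modulo small primes. K\"onemann and Toth~\cite{KT} extended this method to general dynamic programs. Ebert and Ellerbrock~\cite{EE} isolated the non-zero problem as the subroutine behind it.

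A general-sum game cannot be solved by a sequence of linear programs, so we build the idea into the game itself. Kohlberg and Mertens~\cite{KM} obtain proper equilibria by perturbing a game so that each player ranks all pure strategies and plays them with geometrically decreasing probabilities. Finding a best response in their perturbed game is $\#\mathsf{P}$-hard~\cite{ZAFBS}. In our perturbation a player ranks only a \emph{linearly independent} set of pure strategies. A best response is then found greedily, one dimension at a time. The main step of the proof shows that all the remaining strategies can be inserted afterwards, with the right probabilities, without changing any payoff comparison.

\section{Preliminaries}

A \emph{strategy set} is a non-empty set $S\subseteq\{0,1\}^d$ in which every vector has first coordinate $1$. Appending such a coordinate does not restrict generality. A two-player \emph{polytope game} consists of strategy sets $S,T\subseteq\{0,1\}^d$ and matrices $A,B\in\Z^{d\times d}$. When $s\in S$ and $t\in T$ are played, the players receive $s^\top At$ and $s^\top Bt$. The game is \emph{zero-sum} if $B=-A$. We write $M\geq1$ for an integer bounding the absolute values of the entries of $A$ and $B$.

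A mixed strategy is a probability distribution $\sigma$ on $S$, and its \emph{mean} is $\sum_s\sigma(s)s$. Expected payoffs depend only on the means. A profile of mixed strategies is \emph{$\eta$-proper} if all pure strategies have positive probability and, for each player with mixed strategy $\sigma$,
\[
\sigma(s)\leq\eta\,\sigma(s')\qquad\text{whenever $s$ earns strictly less than $s'$}
\]
against the rest of the profile. A \emph{proper equilibrium} is a limit of $\eta$-proper profiles with $\eta\to0$. Every proper equilibrium is a Nash equilibrium~\cite{Myerson}. Our algorithms output a proper equilibrium exactly, as a list of pure strategies with rational probabilities. As usual for equilibrium refinements, membership in $\PPAD$ or $\PLS$ means a polynomial time reduction to a problem in that class.

Let $\cF$ be a family of strategy sets, each given by a description of length at least its dimension $d$. The \emph{non-zero problem} for $\cF$ is the following. Given $S\in\cF$, $c\in\Q^d$ and $a\in\Z^d$, find a vector attaining
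\[
\max\{\ip{c}{s}\,:\,s\in S,\ \ip{a}{s}\neq0\}\,,
\]
or report that there is none. Let $\cF^+$ consist of the strategy sets of the form $(S\times\{\mathbf 0\})\cup S'$, where $S\in\cF$ or $S=\emptyset$, and $S'$ is an explicit list of vectors. By inspecting the list, we can solve the non-zero problem for $\cF^+$ in polynomial time whenever we can do so for $\cF$.

\begin{theorem}[Main Theorem]\label{th:main}
For a family $\cF$ of strategy sets, the following are equivalent.
\begin{enumerate}
\item[(i)] The non-zero problem for $\cF$ can be solved in polynomial time.
\item[(ii)] A proper equilibrium of a zero-sum polytope game with strategy sets from $\cF^+$ can be computed in polynomial time.
\end{enumerate}
If they hold, then finding a proper equilibrium of a general two-player polytope game with strategy sets from $\cF^+$ is in $\PPAD$.
\end{theorem}

A \emph{Colonel Blotto game} has $m$ battlefields, and the players have $n_1$ and $n_2$ troops. Each player distributes all troops among the battlefields. For each player and each battlefield, the input lists the payoff for every pair of troop numbers placed there. The total payoff is the sum over the battlefields.

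\begin{theorem}\label{th:blotto}
A proper equilibrium of a zero-sum Colonel Blotto game can be computed in time polynomial in $m$, $n_1$, $n_2$ and the binary encoding size of the payoffs. For general-sum Colonel Blotto games the problem is $\PPAD$-complete.
\end{theorem}

Section~\ref{sec:perturbation} describes the perturbation, and Section~\ref{sec:blotto} shows how to find best responses in it. Section~\ref{sec:algorithm} contains the algorithms. The implication from (ii) to (i) is proved in Section~\ref{sec:converse}.

\section{Our Perturbation for Polytope Games}\label{sec:perturbation}

Let $S$ be a strategy set and $r:=\dim\lspan S$. An \emph{ordered basis} of $S$ is a sequence $b=(b_1,\ldots,b_r)$ of linearly independent vectors from $S$. For $0<\eps\leq1/2$, let us define
\[
\pi_\eps(b):=\sum_{k=1}^r\eps^{k-1}b_k
\qquad\text{and}\qquad
P_\eps(S):=\operatorname{conv}\{\pi_\eps(b)\,:\,b\text{ is an ordered basis of }S\}\,.
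\]
Note that $P_\eps(S)\subseteq[0,2]^d$. If the vectors of $S$ are linearly independent, this is the perturbation of~\cite{KM} up to scaling. In general, $P_\eps(S)$ is a linear image of a flag matroid polytope~\cite{BGW}.

In the \emph{$\eps$-perturbed game}, each player chooses an ordered basis $b$ and the payoffs are evaluated at the vectors $\pi_\eps(b)$. For a distribution $\mu$ on ordered bases, we write $\pi_\eps(\mu):=\sum_b\mu(b)\pi_\eps(b)$. We denote by $\mu^{(1)}$ the distribution of the first vector $b_1$ under $\mu$.

Given $c\in\R^d$, let us partition $S$ into the level sets $L_1,\ldots,L_\ell$ of the function $\ip{c}{\cdot}$, in the order of decreasing value. Let
\[
r_0:=0\qquad\text{and}\qquad r_j:=\dim\lspan(L_1\cup\dots\cup L_j)\,,\quad j=1,\ldots,\ell\,.
\]
An ordered basis $b$ is \emph{adapted} to $c$ if $b_k\in L_j$ whenever $r_{j-1}<k\leq r_j$. In that case $b_1,\ldots,b_{r_j}$ span $L_1\cup\dots\cup L_j$ for every $j$. The next lemma is a form of the greedy theorem for matroids.

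\begin{lemma}\label{lem:greedy}
For $k=1,\ldots,r$, let $g_k$ maximize $\ip{c}{\cdot}$ over $S\setminus\lspan\{g_1,\ldots,g_{k-1}\}$. Then $g$ is adapted to $c$. An ordered basis $b$ maximizes $\ip{c}{\pi_\eps(b)}$ if and only if it is adapted to $c$.
\end{lemma}
\begin{proof}
Once the chosen vectors span $L_1\cup\dots\cup L_{j-1}$, the rule picks vectors from $L_j$ until it spans $L_j$ as well. Thus $g$ is adapted.

Let $b$ be any ordered basis and $i\leq k\leq r$. Among any $i$ of the vectors $b_1,\ldots,b_k$, one lies outside $\lspan\{g_1,\ldots,g_{i-1}\}$. Hence the $i$-th largest of the values $\ip{c}{b_1},\ldots,\ip{c}{b_k}$ is at most $\ip{c}{g_i}$. It follows that
\begin{equation}\label{eq:prefix}
\ip{c}{b_1+\dots+b_k}\leq\ip{c}{g_1+\dots+g_k}\qquad\text{for all}\quad k=1,\ldots,r\,.
\end{equation}
The value $\ip{c}{\pi_\eps(b)}$ is a combination of the left-hand sides with the positive coefficients $\eps^{k-1}-\eps^k$ for $k<r$ and $\eps^{r-1}$ for $k=r$. So $g$ is a maximizer, and $b$ is a maximizer exactly when all inequalities~\eqref{eq:prefix} are tight. This means that $\ip{c}{b_k}=\ip{c}{g_k}$ for all $k$, which says that $b$ is adapted.
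\end{proof}

A distribution on adapted bases may give no weight to most pure strategies. However, every pure strategy is a linear combination of basis vectors that are at least as good. We can therefore give it a small weight and cancel the effect on the mean by adjusting much larger weights.

\begin{lemma}\label{lem:completion}
For every strategy set $S$ there is a constant $C$ such that the following holds for all sufficiently small $\eps>0$, where $\eta:=\eps^{1/(|S|+1)}$. For every $c\in\R^d$ and every distribution $\mu$ on ordered bases adapted to $c$, there are weights $\omega(s)>0$, $s\in S$, such that
\begin{enumerate}
\item[(a)] $\sum_s\omega(s)s=\pi_\eps(\mu)$,
\item[(b)] $\omega(s)\leq3\eta\,\omega(s')$ whenever $\ip{c}{s}<\ip{c}{s'}$,
\item[(c)] $|\omega(s)-\mu^{(1)}(s)|\leq C\eta$ for all $s\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the largest absolute value of a coordinate of a vector of $S$ with respect to an ordered basis of $S$. We assume that $|S|\Gamma\eta\leq1/2$. Let us define
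\[
\theta_j:=\eps^{r_j-1}\eta^{j}\,,\quad j=1,\ldots,\ell\,,
\qquad\text{and}\qquad
z:=\sum_{j=1}^{\ell}\theta_j\sum_{s\in L_j}s\,.
\]
Since $1\leq r_1\leq\dots\leq r_\ell$, we have $\theta_1\leq\eta$ and $\theta_j\leq\eta\theta_{j-1}$ for $j\geq2$.

For an adapted basis $b$, write $z=\sum_k\gamma_k(b)b_k$. A vector from $L_j$ contributes to $\gamma_k(b)$ only if $k\leq r_j$, and then $\theta_j\leq\eta\eps^{k-1}$. Therefore
\begin{equation}\label{eq:gamma}
|\gamma_k(b)|\leq|S|\Gamma\eta\,\eps^{k-1}\leq\tfrac12\eps^{k-1}\,.
\end{equation}
For $s\in L_j$, let us set
\[
\omega(s):=\theta_j+\sum_b\mu(b)\sum_{k\,:\,b_k=s}\big(\eps^{k-1}-\gamma_k(b)\big)\,.
\]
The inner sum has at most one term. By~\eqref{eq:gamma} we have $\omega(s)\geq\theta_j>0$. Furthermore, $\sum_s\omega(s)s=z+\pi_\eps(\mu)-z$, which gives (a).

To prove (b), let $s\in L_j$ and $s'\in L_{j'}$ with $j'<j$. In an adapted basis, $s$ can occur only at a position $k>r_{j-1}$. Hence $\omega(s)\leq\theta_j+\frac32\eps^{r_{j-1}}$. Since $\eps=\eta^{|S|+1}$ and $j\leq|S|$, we have
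\[
\eps^{r_{j-1}}=\theta_{j-1}\,\eta^{|S|+2-j}\leq\eta\theta_{j-1}\,.
\]
Thus $\omega(s)\leq3\eta\theta_{j-1}\leq3\eta\theta_{j'}\leq3\eta\,\omega(s')$.

Finally, the positions $k\geq2$ contribute at most $\frac32\eps$ to $\omega(s)$. Together with~\eqref{eq:gamma} for $k=1$ and $\theta_j\leq\eta$, this gives (c) with $C:=|S|\Gamma+3$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(\mu_\eps,\nu_\eps)$ be Nash equilibria of the $\eps$-perturbed games for a sequence $\eps\to0$. If $(\mu^{(1)}_\eps,\nu^{(1)}_\eps)$ converges, then its limit is a proper equilibrium of the original game.
\end{lemma}
\begin{proof}
Let $x_\eps:=\pi_\eps(\mu_\eps)$ and $y_\eps:=\pi_\eps(\nu_\eps)$. By Lemma~\ref{lem:greedy}, every basis in the support of $\mu_\eps$ is adapted to $Ay_\eps$, and every basis in the support of $\nu_\eps$ is adapted to $B^\top x_\eps$. Apply Lemma~\ref{lem:completion} to both players and normalize the weights to obtain fully mixed strategies $\sigma_\eps$ and $\tau_\eps$.

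By (a), their means are positive multiples of $x_\eps$ and $y_\eps$. So the pure strategies are ranked against $\tau_\eps$ and $\sigma_\eps$ exactly as they are ranked by $Ay_\eps$ and $B^\top x_\eps$. By (b), the profile $(\sigma_\eps,\tau_\eps)$ is $\eta'$-proper with $\eta'\to0$. By (c), it has the same limit as $(\mu^{(1)}_\eps,\nu^{(1)}_\eps)$.
\end{proof}

\begin{remark}\label{rem:many}
Lemma~\ref{lem:limit} and its proof hold for any number of players with multilinear payoffs. The weights $\omega$ occur only in the proof and are never computed.
\end{remark}

\section{Our Perturbation for Colonel Blotto Games}\label{sec:blotto}

We first reduce best responses in the perturbed game to the non-zero problem. Then we solve that problem for Colonel Blotto games.

\begin{lemma}\label{lem:oracle}
Suppose that the non-zero problem for $\cF$ can be solved in polynomial time. Given $S\in\cF^+$ and $c\in\Q^d$, an ordered basis adapted to $c$ can be found in polynomial time. Hence linear functions can be maximized over $P_\eps(S)$ in polynomial time for rational $\eps$.
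\end{lemma}
\begin{proof}
We execute the greedy rule of Lemma~\ref{lem:greedy}. Given $g_1,\ldots,g_{k-1}$, Gaussian elimination yields at most $d$ integral vectors $a$ of polynomial encoding size that span the orthogonal complement of $\lspan\{g_1,\ldots,g_{k-1}\}$. A vector $s$ lies outside this span exactly when $\ip{a}{s}\neq0$ for one of them. We solve the non-zero problem for each $a$ and let $g_k$ be the best answer. We stop when there is no answer.
\end{proof}

A \emph{dynamic program} is an acyclic digraph with a root, in which each node $v$ describes a set $S_v\subseteq\{0,1\}^d$. A node is of one of three kinds:
\begin{itemize}
\item a leaf, for which $S_v$ is a single explicitly given vector;
\item a union node, for which $S_v$ is the union of the sets of its children;
\item a sum node with two children $v'$, $v''$, for which $S_v=S_{v'}+S_{v''}$.
\end{itemize}
The program describes the set of its root. The following argument is the one of~\cite{Pashkovich,KT}.

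\begin{lemma}\label{lem:dp}
The non-zero problem for strategy sets described by dynamic programs can be solved in polynomial time.
\end{lemma}
\begin{proof}
Let $q$ be the smallest positive integer with $2^q>\|a\|_1$. The product of the first $q$ primes exceeds $|\ip{a}{s}|$ for every $0/1$-vector $s$. Hence $\ip{a}{s}\neq0$ if and only if $\ip{a}{s}\not\equiv0\pmod p$ for one of these primes $p$. By the Prime Number Theorem, their values are polynomial in $q$.

For each such $p$, each node $v$ and each $\rho\in\F_p$, we compute a vector attaining
\[
\max\{\ip{c}{s}\,:\,s\in S_v,\ \ip{a}{s}\equiv\rho\pmod p\}\,,
\]
if there is one. At a union node we take the best entry of a child for the residue $\rho$. At a sum node we try all $p$ ways to write $\rho$ as a sum of two residues. The answer is the best entry of the root over all $p$ and all $\rho\neq0$.
\end{proof}

A pure strategy in a Colonel Blotto game is encoded by the constant coordinate together with coordinates $s_{k,i}$, where $s_{k,i}=1$ if battlefield $k$ receives exactly $i$ troops. The payoffs are bilinear in these vectors. Let $S_{k,n}$ be the set of vectors for the distributions of $n$ troops among the first $k$ battlefields. Then
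\[
S_{k,n}=\bigcup_{i=0}^{n}\big(S_{k-1,n-i}+\{e_{k,i}\}\big)\qquad\text{for}\quad k\geq2\,,
\]
where $e_{k,i}$ is a unit vector, and each $S_{1,n}$ is a single vector. This is a dynamic program of polynomial size.

So Lemma~\ref{lem:dp} and Theorem~\ref{th:main} give the upper bounds in Theorem~\ref{th:blotto}. For the lower bound, take two battlefields and let the second have zero payoffs. This represents an arbitrary bimatrix game, for which finding a Nash equilibrium is $\PPAD$-hard~\cite{CDT}.

\section{Algorithm}\label{sec:algorithm}

In this section we assume statement (i) of Theorem~\ref{th:main}. We solve the perturbed game for one small value of $\eps$ and then recover the limit exactly.

We use the following results from~\cite[Chapter~6]{GLS}. They concern polyhedra defined by inequalities of polynomial encoding size, which include all polytopes whose vertices have polynomial encoding size. For such polyhedra, separation and linear optimization are polynomially equivalent. Given either one, we can in polynomial time find a vertex of a non-empty polytope, and write a rational point of a polytope in $\R^d$ as a convex combination of at most $d+1$ vertices.

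\subsection{Choosing the Perturbation}

Let us define
\[
h:=d^4M\,,\qquad H:=(d+2)!\,h^{d+2}\,,\qquad \eps_0:=\frac1{16H^3}\,,
\]
and let $P:=P_{\eps_0}(S)$ and $Q:=P_{\eps_0}(T)$. The number $\eps_0$ has polynomial encoding size. By Lemma~\ref{lem:oracle}, the results above apply to $P$ and $Q$. Every vertex of $P$ or $Q$ has the form $\pi_{\eps_0}(b)$, and $b$ can be read from the digits of its coordinates in base $1/\eps_0$.

By the \emph{norm} of a polynomial we mean the sum of the absolute values of its coefficients.

\begin{remark}\label{rem:sign}
A non-zero integral polynomial of norm at most $H$ has the sign of its lowest non-zero coefficient on the whole interval $(0,1/(2H)]$.
\end{remark}

\subsection{Passing to the Limit}

Let $\cB$ and $\cC$ be non-empty sets of at most $d+1$ ordered bases of $S$ and $T$, respectively. Consider the following system in the variables $\nu\in\R^{\cC}$:
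\begin{equation}\label{eq:system}
\begin{aligned}
&\big(\pi_\eps(b)-\pi_\eps(b')\big)^\top A\,\pi_\eps(\nu)\geq0
&&\text{for all $b\in\cB$ and all ordered bases $b'$ of $S$},\\
&\nu\geq\mathbf 0\,,\qquad \nu(\cC)=1\,.
\end{aligned}
\end{equation}
It says that every basis in $\cB$ is a best response to $\nu$. Its coefficients are integral polynomials in $\eps$ of degree less than $2d$ and norm at most $h$. There is a symmetric system for a distribution $\mu$ on $\cB$. Any solutions of the two systems together form a Nash equilibrium of the $\eps$-perturbed game. We call $(\cB,\cC)$ a \emph{supporting pair} if both systems are feasible for $\eps=\eps_0$.

\begin{lemma}\label{lem:rounding}
Given a supporting pair, a proper equilibrium of the original game can be computed in polynomial time.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:oracle} solves the separation problem for~\eqref{eq:system} at $\eps=\eps_0$. So we can find a vertex $\nu$ of the feasible region. It is the unique solution of $|\cC|$ tight constraints. Solving the same constraints for a variable $\eps$ by Cramer's rule gives
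\[
\nu_i(\eps)=D_i(\eps)/D(\eps)\,,\qquad i\in\cC\,,
\]
where $D$ and $D_i$ are integral polynomials of norm at most $|\cC|!\,h^{|\cC|}$, and $\nu(\eps_0)=\nu$.

The slack of any constraint of~\eqref{eq:system} at $\nu(\eps)$, multiplied by $D(\eps)$, is an integral polynomial of norm at most $H$. By Remark~\ref{rem:sign}, these polynomials and $D$ have constant signs on $(0,\eps_0]$. Hence $\nu(\eps)$ is feasible for every $\eps\in(0,\eps_0]$.

In particular $\nu(\eps)$ is bounded, so for some integer $k\geq0$ we can write
\[
D=\eps^k(\alpha+\eps R)\qquad\text{and}\qquad D_i=\eps^k(\alpha_i+\eps R_i)\,.
\]
Here $\alpha$ and $\alpha_i$ are integers with $1\leq|\alpha|\leq H$ and $|\alpha_i|\leq|\alpha|$, and $R$, $R_i$ are polynomials of norm at most $H$. The limit of $\nu_i(\eps)$ is $\alpha_i/\alpha$, and
\[
\Big|\nu_i(\eps_0)-\frac{\alpha_i}{\alpha}\Big|
=\eps_0\,\frac{|\alpha R_i(\eps_0)-\alpha_iR(\eps_0)|}{|\alpha|\,|\alpha+\eps_0R(\eps_0)|}
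\leq4H\eps_0=\frac1{4H^2}\,.
\]
Distinct fractions with denominators at most $H$ differ by at least $1/H^2$. So the limit is determined by $\nu_i(\eps_0)$, and continued fractions find it in polynomial time.

In the same way we obtain solutions $\mu(\eps)$ of the symmetric system and their limit. For every $\eps\in(0,\eps_0]$, the pair $(\mu(\eps),\nu(\eps))$ is a Nash equilibrium of the $\eps$-perturbed game. We output the distributions of the first vectors under the two limits. By Lemma~\ref{lem:limit}, they form a proper equilibrium.
\end{proof}

\subsection{Finding a Supporting Pair in a Zero-Sum Game}

Let $B=-A$. Consider the linear program
\[
\max\{v\,:\,x\in P,\quad v\leq x^\top Ay\ \text{ for all vertices $y$ of $Q$}\}\,.
\]
Its separation problem is solved by separating over $P$ and optimizing over $Q$. So we can compute an optimal $x\in P$, and symmetrically a minimax strategy $y\in Q$. By the minimax theorem, $x$ and $y$ are best responses to each other.

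Write $x$ and $y$ as convex combinations of at most $d+1$ vertices with positive coefficients. Each of these vertices is a best response, so the corresponding ordered bases form a supporting pair. Together with Lemma~\ref{lem:rounding}, this proves that (i) implies (ii).

\subsection{Finding a Supporting Pair in a General Game}

Let $\Pi_P$ and $\Pi_Q$ be the Euclidean projections onto $P$ and $Q$. We consider the map
\[
\Psi(x,y):=\big(\Pi_P(x+Ay),\ \Pi_Q(y+B^\top x)\big)
\]
from $[0,2]^{2d}$ to itself. Projections do not increase distances, so $\Psi$ has Lipschitz constant $O(dM)$.

The map $\Psi$ can be evaluated exactly at rational points in polynomial time. Indeed, the projection of a rational point onto $P$ is its orthogonal projection onto the affine hull of at most $d+1$ vertices, so it has polynomial encoding size. The ellipsoid method, applied within the affine hull of $P$, minimizes the squared distance to any precision~\cite[Section~4.3]{GLS}. By strong convexity this approximates the projection itself, and continued fractions recover it.

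For a polynomial time computable map of a box to itself, with a Lipschitz constant of polynomial encoding size, the following problem is in $\PPAD$~\cite[Proposition~2.2]{EY}: given $\delta>0$ in binary, find a rational point that the map moves by at most $\delta$ in the maximum norm. It remains to round such a point, which we do in the standard way. Let
\[
K:=(d+2)!\,\big(h\eps_0^{-2d}\big)^{d+2}\,,\qquad
\kappa:=\frac1{10d^3MK}\,,\qquad
\delta:=\frac{\kappa^2}{4d^2M}\,.
\]

\begin{lemma}\label{lem:approx}
Given a rational point $(x,y)$ with $\|\Psi(x,y)-(x,y)\|_\infty\leq\delta$, a supporting pair can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $(x',y'):=\Psi(x,y)$. For every $w\in P$, the projection satisfies $\ip{x+Ay-x'}{w-x'}\leq0$. Since $\|w-x'\|_1\leq2d$, we get
\[
(w-x')^\top Ay'\leq2d\delta+2d^2M\delta\leq\kappa^2\,.
\]
Thus $x'$ loses at most $\kappa^2$ compared with a best response to $y'$. The same holds for the second player.

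Write $x'=\pi_{\eps_0}(\mu)$ and $y'=\pi_{\eps_0}(\nu)$, where $\mu$ and $\nu$ have supports of size at most $d+1$. Let $\cB$ and $\cC$ be the sets of bases of probability at least $\kappa$ under $\mu$ and $\nu$. Both sets are non-empty. Every basis in $\cB$ loses at most $\kappa$ against $y'$.

Move the probability that $\nu$ assigns outside $\cC$ to one basis in $\cC$. This changes $y'$ by at most $2(d+1)\kappa$ in each coordinate. The new distribution therefore violates each best response inequality of~\eqref{eq:system} at $\eps=\eps_0$ by at most
\[
\kappa+4d^2(d+1)M\kappa\leq9d^3M\kappa<1/K\,.
\]

The smallest possible maximum violation $\xi\geq0$, over all distributions on $\cC$, is attained at a vertex of a linear program in at most $d+2$ variables. After the best response inequalities are multiplied by $\eps_0^{-2d}$, all coefficients of this program are integers of absolute value at most $h\eps_0^{-2d}$. By Cramer's rule, $\xi$ is a fraction with denominator at most $K$. Since $\xi<1/K$, we have $\xi=0$. So~\eqref{eq:system} is feasible, and the symmetric system is feasible for the same reason.
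\end{proof}

Lemmas~\ref{lem:approx} and~\ref{lem:rounding} prove the last statement of Theorem~\ref{th:main}.

\section{Necessity of the Non-Zero Problem}\label{sec:converse}

\begin{lemma}
Statement (ii) of Theorem~\ref{th:main} implies statement (i).
\end{lemma}
\begin{proof}
Let $S\in\cF$, $c$ and $a$ be given. We scale $c$ to be integral and then replace it by $2^{d+1}c+(2,4,\ldots,2^d)$. This only breaks ties. Now the values $\ip{c}{s}$, $s\in S$, are distinct even integers, and $s$ can be read from the residue of its value modulo $2^{d+1}$. Let $s^\star$ be the optimal solution of the non-zero problem, if it exists. By binary search, it is enough to decide for an odd integer $\theta$ whether $s^\star$ exists and $\ip{c}{s^\star}>\theta$.

The first player receives the strategy set $S^+:=(S\times\{0\})\cup\{o\}$, where $o:=(1,0,\ldots,0,1)$. We extend $c$ and $a$ by one coordinate so that $\ip{c}{o}=\theta$ and $\ip{a}{o}=-1$. The second player has two explicitly listed strategies, called $t=+1$ and $t=-1$. The game is zero-sum, and the first player receives
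\[
(2N+1)\ip{c}{s}+t\ip{a}{s}\,,\qquad\text{where}\quad N:=\|a\|_1\,.
\]
Here $N$ refers to the extended vector. This is a polytope game with strategy sets from $\cF^+$.

Against every mixed strategy of the second player, the vectors of $S^+$ are strictly ranked by $\ip{c}{\cdot}$. Let $s^\circ$ be the best one with $\ip{a}{s^\circ}\neq0$. In an $\eta$-proper profile, every other $s$ with $\ip{a}{s}\neq0$ has $\sigma(s)\leq\eta\sigma(s^\circ)$. Once $\eta|S^+|N<1$, the expectation of $\ip{a}{s}$ therefore has the sign of $\ip{a}{s^\circ}$. The second player then strictly prefers the value of $t$ with the opposite sign, and so plays it with probability one in every proper equilibrium.

Consequently, the second player plays $t=-1$ if and only if $s^\star$ exists, $\ip{a}{s^\star}>0$ and $\ip{c}{s^\star}>\theta$. Running the construction once for $a$ and once for $-a$ answers the question.
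\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Generalizations of the Result}

\paragraph{Other strategy sets.}
Lemma~\ref{lem:dp} applies to the paths between two nodes of an acyclic network. It applies to the subsets satisfying a constant number of knapsack constraints with weights given in unary. It also applies to the reduced pure strategies in a game tree with perfect recall, written as realization plans: one takes a union over the actions at an information set, and a sum over the information sets that follow an action. This recovers the two-player results of~\cite{MS08,ZAFBS} on game trees.

H\"orsch, Imolay, Mizutani, Oki and Schwarcz~\cite{HIMOS} consider elements with weights and with labels in an abelian group. They show that a basis of minimum weight whose label sum differs from a given value can be found in polynomial time. They prove the same for common bases of two partition matroids. For the group $\Z$, this is the non-zero problem for matroid bases and for bipartite perfect matchings. Hence Theorem~\ref{th:main} also covers games in which the players choose spanning trees, sets of targets of a fixed size, or rankings.

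\paragraph{Potential games.}
Consider $n$ players with strategy sets in $\{0,1\}^d$ and an exact potential. Assume that the payoffs and the potential are multilinear forms with integral coefficients that can be evaluated at rational points in polynomial time. Congestion games are of this kind.

\begin{theorem}
If the non-zero problem for $\cF$ can be solved in polynomial time, then finding a pure proper equilibrium of such a game with strategy sets from $\cF$ is in $\PLS$.
\end{theorem}
\begin{proof}
Let $M$ be an integer of polynomial encoding size that bounds the absolute values of the payoffs at pure profiles, and let $\eps_1:=1/(4d^nM)$. All ordered bases of a player carry the same total weight $\sum_k\eps_1^{k-1}$. So the $\eps_1$-perturbed game has the same multilinear form as an exact potential. After scaling, its values are integers of polynomial encoding size.

Membership of a $0/1$-vector in a strategy set can be tested by linear optimization, so ordered bases can be recognized. Lemma~\ref{lem:oracle} provides an initial profile and best responses. Thus finding a pure Nash equilibrium of the $\eps_1$-perturbed game is in $\PLS$.

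The gain from any deviation is an integral polynomial in $\eps$ of norm at most $2d^nM$. As in Remark~\ref{rem:sign}, its sign is constant on $(0,\eps_1]$. So the same profile of ordered bases is a Nash equilibrium for every $\eps\in(0,\eps_1]$. By Remark~\ref{rem:many}, the first vectors of these bases form a proper equilibrium.
\end{proof}

We do not settle the complexity of mixed proper equilibria in polytope games with three or more players.

\end{document}
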